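# Repulsively bound Peierls/SSH bipolarons at finite phonon frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard-core particles whose hopping is modulated by phonons have been predicted to bind above the two-polaron continuum. The prediction rests on a phonon-free model of the anti-adiabatic limit. Here we prove that this bipolaron is an isolated eigenstate of the full Peierls/Su-Schrieffer-Heeger Hamiltonian, with no cutoff on the phonon number. At zero momentum it exists whenever $g/\Omega\le\frac16(1-\frac{3}{2\lambda})$, and the threshold $\lambda=3/2$ is sharp at high frequency. At the zone boundary the phonon-free model has no bound state, but sixth-order processes open a gap $\simeq\frac{961}{8}g^{10}/\Omega^9$. For $\lambda>3/2$ and large finite $\Omega$, the band is therefore detached at every momentum. At weak coupling, a zone-boundary bipolaron exists for every $\Omega>4t$, the entire range in which the phonon gap can protect it.

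## I. INTRODUCTION

A lattice bounds the kinetic energy from above, so repulsion can hold two particles together at an energy that no scattering state reaches. Such pairs have been observed with cold atoms [1,2]. The problem is harder when phonons carry the repulsion. The pair is then an excited state, and it must fit between the continuum of two dressed particles (polarons) and the states containing a real phonon.

Sous, Berciu and Krems [3] proposed such a bipolaron for hard-core particles with Peierls/Su-Schrieffer-Heeger (SSH) coupling [4], building on the phonon-mediated repulsion found in Ref. [5]. They eliminated the phonons at second order and solved the resulting model numerically, finding zero-momentum binding for $\lambda\gtrsim1.6$. Their band touches the continuum at the zone boundary, which leaves its stability marginal. They suggested that binding persists at finite phonon frequency and left this question open.

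Here we establish that persistence for the full Hamiltonian. We give an explicit region of binding, decide the marginal case in favor of stability, and prove binding at weak coupling for $t/\Omega$ up to $1/4$.

Other work on Peierls coupling concerns single polarons [6] and low-lying pairs [5,7,8], including variational excited bands of opposite-spin pairs [9]. Excited states of a single Fröhlich polaron have been studied rigorously [10], and phonon-free lattice pairs have many exact solutions [11]. We know of no earlier treatment of the repulsive bipolaron with dynamical phonons. Our general tools are the Feshbach–Schur map [12] and Simon's analysis of weak binding in one dimension [13].

## II. MODEL

We set $\hbar$ and the lattice constant to one. Two hard-core bosons on an infinite chain, or equivalently two spinless fermions, are described by

$$
\mathcal H=T+\Omega\mathcal N+g(A+A^\dagger),\qquad T=-t\sum_iB_i,\qquad A=\sum_iJ_ib_i. \tag{1}
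$$

Here $B_i=c_i^\dagger c_{i+1}+\mathrm{h.c.}$, $J_i=B_i-B_{i-1}$ and $\mathcal N=\sum_ib_i^\dagger b_i$. This is the Hamiltonian of Ref. [3]. We take $t\ge0$, $g>0$ and write

$$
t_2=g^2/\Omega,\qquad \lambda=2t_2/t,\qquad \gamma=g^2/\Omega^2,
$$

with $\lambda=\infty$ for $t=0$. Let $\mathcal H(K)$ be the Hamiltonian at total momentum $K\in[-\pi,\pi]$. Its zero-phonon states are $|n\rangle\propto\sum_je^{iK(j+n/2)}c_j^\dagger c_{j+n}^\dagger|0\rangle$, with $n\ge1$.

The bare two-particle band ends at $z_1=4t|\cos(K/2)|$. A polaron lies below the bare particle of the same momentum. The energies of two distant polarons, which belong to the essential (continuum) spectrum, thus lie below $z_1$.

Let $E_c(K)$ be the highest point of the essential spectrum not exceeding $z_1$. A *repulsive bipolaron* is an isolated eigenvalue of $\mathcal H(K)$ in $(E_c,z_1]$. We denote the highest one by $E_{BP}(K)$ and its gap by $\Delta(K)=E_{BP}-E_c$.

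## III. EFFECTIVE HAMILTONIAN

Define

$$
h(x)=T-xS,\qquad S=\sum_iJ_i^2 .
$$

The anti-adiabatic model of Refs. [3,5] is $h(t_2)$. At momentum $K$,

$$
h(x)=\varepsilon(\hat q)+8x\cos^2(K/2)\,|1\rangle\langle1|, \tag{2}
$$

$$
\varepsilon(q)=-8x-4t\cos(K/2)\cos q+4x\cos K\cos2q .
$$

A function of $\hat q$ is diagonal in the waves $\sin qn$, $0<q<\pi$. The interaction has rank one and vanishes at $K=\pi$.

The phonons can also be eliminated exactly. Let $\mathcal H_Q$ be the compression of $\mathcal H(K)$ to states with at least one phonon, and let $z_*$ be the bottom of its spectrum. For $z<z_*$, define on the zero-phonon states

$$
F(z)=T-g^2A(\mathcal H_Q-z)^{-1}A^\dagger . \tag{3}
$$

Then $z$ is an eigenvalue of $\mathcal H(K)$ exactly when it is an eigenvalue of $F(z)$. Our main estimate places $F(z)$ between two anti-adiabatic models.

**Lemma 1.** *Let $\mu=\gamma\,[18+8/\lambda+4/(3\lambda^2)]$. Then $z_*\ge4t+(\frac23-\mu)\Omega$, and for $z$ below this bound*

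$$
h(x_+)\le F(z)\le h(x_-), \tag{4}
$$

$$
x_-=\frac{g^2}{\Omega+4t-z},\qquad x_+=\frac{g^2}{\Omega+4t-z-\mu\Omega}.
$$

The upper bound controls the continuum, and the lower bound forces a state above it. The proof is in Appendix B.

## IV. RESULTS

To use Eq. (4), we first solve the anti-adiabatic model. Reference [5] did so analytically for $t_2=0$ and for $K=\pi$. Appendix A gives the general solution.

**Proposition.** *The operator $h(t_2)$ has an eigenvalue above its continuum if and only if $|K|<\pi$ and*

$$
\lambda>\lambda_C(K)=\tfrac12\cos(K/2)\,(2+\cos K). \tag{5}
$$

*This eigenvalue is unique and simple, and equals*

$$
E_0(K)=t_2\left[-8+(4+2\cos K)\Big(1+\frac{\cos^2(K/2)}{\lambda^2}\Big)+\frac{2\cos^2K}{2+\cos K}\right]. \tag{6}
$$

*Its distance from the continuum is $t_2\delta_K(\lambda)$, where*

$$
\delta_K(\lambda)=\frac{8}{2+\cos K}\times
\begin{cases}
(1-\lambda_C(K)/\lambda)^2,&\sigma(1+p)\ge4p,\\[2pt]
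(1+\cos K)^2\,[1-\sigma^2/(4p)],&\text{otherwise},
\end{cases} \tag{7}
$$

*with $p=-\cos K/(2+\cos K)$ and $\sigma=\cos(K/2)/\lambda$.*

The first case of Eq. (7) includes all $|K|\le\pi/2$. The gap function $\delta_K$ increases with $\lambda$ and never exceeds $8/(2+\cos K)$.

The threshold estimated as $1.6$ in Ref. [3] is thus exactly $3/2$. Since $\lambda_C$ decreases to zero at the zone boundary, $K=0$ is the last interior momentum to bind. The mass at $K=0$ is negative:

$$
\frac1{m^*}=-t\left(\frac{14\lambda}{9}+\frac{5}{2\lambda}\right). \tag{8}
$$

## V. BEYOND THE ANTI-ADIABATIC LIMIT

The next three statements concern the full Hamiltonian (1). The first involves no limit and no unspecified constant.

**Theorem 1.** *Let $|K|<\pi$ and $\lambda>\lambda_C(K)$. If*

$$
4(2-\cos K)\,\mu<\delta_K(\lambda), \tag{9}
$$

*there is a nondegenerate repulsive bipolaron at momentum $K$, with*

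$$
\Delta(K)\ge\frac{t_2}{5}\,\big[\delta_K(\lambda)-4(2-\cos K)\mu\big].
$$

*There is no spectrum between $E_{BP}(K)$ and $4t+(\frac23-\mu)\Omega$.*

For $\lambda>3/2$ we have $\mu<24\gamma$. The zero-momentum bipolaron therefore exists whenever

$$
\frac g\Omega\le\frac16\left(1-\frac{3}{2\lambda}\right). \tag{10}
$$

The second theorem shows that the threshold (5) is asymptotically sharp and settles the behavior at the zone boundary.

**Theorem 2.** *Fix $\lambda\in(0,\infty]$ and let $\gamma\to0$.*

*(a) Fix $|K|<\pi$. If $\lambda>\lambda_C(K)$, then $E_{BP}(K)=E_0(K)+O(\gamma t_2)$, and this expansion may be differentiated in $K$. If $\lambda<\lambda_C(K)$, there is no repulsive bipolaron at $K$ for small $\gamma$.*

*(b) There is a neighborhood of $K=\pi$, independent of $\gamma$, throughout which a repulsive bipolaron exists for small $\gamma$. Moreover,*

$$
\Delta(\pi)=\frac{961}{8}\,\frac{g^{10}}{\Omega^9}\,[1+o(1)]. \tag{11}
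$$

*(c) If $\lambda>3/2$, then for small $\gamma$ a repulsive bipolaron exists at every momentum.*

Reference [3] calls a bipolaron stable when its band avoids the continuum at all $K$. By part (c), the Peierls/SSH bipolaron is stable in this sense without any bare repulsion. Second-order theory cannot decide this: the relevant scattering amplitude at $K=\pi$ vanishes at orders $g^2$ and $g^4$, and is repulsive at order $g^6$.

The third theorem does not require $t/\Omega$ to be small.

**Theorem 3.** *Fix $\Omega>4t>0$. For all sufficiently small $g$ there is a repulsive bipolaron at $K=\pi$, and $\Delta(\pi)/g^2$ has a positive limit as $g\to0$.*

Here the binding comes from retardation of one-phonon exchange, which the anti-adiabatic model omits. The condition $\Omega>4t$ is the natural one. At $g=0$ and $K=\pi$, the two-particle energy is zero and the one-phonon states fill $[\Omega-4t,\Omega+4t]$, so the protecting gap closes at $\Omega=4t$.

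## VI. EXPERIMENTAL CONSIDERATIONS

The coupling (1) can be realized with polar molecules in optical lattices [14]. As an example, take $\lambda=4$ and $g/\Omega=0.1$, so that $\mu<0.201$. For $|K|\le\pi/2$, condition (9) reads

$$
(1-\lambda_C/\lambda)^2>\tfrac12(4-\cos^2K)\,\mu .
$$

For $\cos K\ge0.8$ the left side exceeds $0.39$ and the right side is below $0.34$. For $0\le\cos K\le0.8$ the corresponding numbers are $0.44$ and $0.41$. Binding is thus guaranteed on the entire inner half of the zone. The gap (11) is far smaller, so the zone center is the better place to look for the state.

The phonons need not be perfectly flat. If their frequencies lie in $[\Omega,(1+\nu)\Omega]$, the existence statement of Theorem 1 holds with $\mu+\nu$ in place of $\mu$ in Eq. (9).

## VII. CONCLUSION

The repulsive bipolaron is an exact eigenstate of the Peierls/SSH chain with quantum phonons. It exists in an explicit range of finite frequencies, and its zero-momentum threshold tends to $\lambda=3/2$. Above this threshold and at high frequency, its band is detached throughout the zone.

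The constants in Theorem 1 are not optimal, and Theorems 2 and 3 do not give numerical bounds on the admissible $g$. We make no claim about the adiabatic regime.

## APPENDIX A: SOLUTION OF THE EFFECTIVE HAMILTONIAN

For hard-core bosons, $B_i^2=n_i+n_{i+1}-2n_in_{i+1}$, and $\{B_i,B_{i-1}\}$ moves a particle between sites $i-1$ and $i+1$ with unit amplitude. Put

$$
\alpha=2t\cos(K/2),\qquad\beta=2x\cos K,\qquad V=4x .
$$

The matrix of $h(x)+8x$ has entries $-\alpha$ at $|n-n'|=1$, $\beta$ at $|n-n'|=2$, and $V+\beta$ at $n=n'=1$. That of $\varepsilon(\hat q)+8x$ differs only by having $-\beta$ at $n=n'=1$. This gives Eq. (2).

The interaction in Eq. (2) is nonnegative, so minimizing the free dispersion gives

$$
0\le S\le12,\qquad h(x)\ge-12x-\frac{t^2}{2x}. \tag{A1}
$$

Since the interaction has rank one, at most one eigenvalue, counted with multiplicity, lies above the continuum.

Now allow any $V\ge4x$. Set $u=V+\beta$, $p=-\beta/u$, $\sigma=\alpha/V$, and

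$$
(D\chi)_n=\chi_{n+1}+\sigma\chi_n+p\chi_{n-1},\qquad n\ge1,\quad\chi_0=0 .
$$

Expanding $\|D\chi\|^2$, and using $u\sigma(1+p)=\alpha$ and $up=-\beta$, we find

$$
h=E_0-uD^\dagger D,\qquad E_0=-8x+u(1+\sigma^2+p^2), \tag{A2}
$$

$$
E_0-\varepsilon(q)=u\,|e^{2iq}+\sigma e^{iq}+p|^2. \tag{A3}
$$

Both roots of $\zeta^2+\sigma\zeta+p$ lie inside the unit circle exactly when $|p|<1$ and $\sigma<1+p$. In that case the solution of $D\chi=0$ decays, and $E_0$ is an eigenvalue strictly above the continuum. At $V=4x$ and $x=t_2$, these conditions are $|K|<\pi$ and Eq. (5), and $E_0$ is Eq. (6).

With $c=\cos q$, the right side of Eq. (A3) is

$$
u\,[(1-p)^2+\sigma^2+2\sigma(1+p)c+4pc^2].
$$

Minimizing over $|c|\le1$ gives Eq. (7).

If $|K|<\pi$ and Eq. (5) fails, increase $V$ to a value $V_c\ge4x$ at which $\sigma=1+p$. There Eq. (A3) vanishes at $q=\pi$, so by Eq. (A2) no spectrum lies above the continuum. Lowering $V$ cannot create any. At $K=\pi$ the interaction vanishes. This proves the Proposition.

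## APPENDIX B: ELIMINATION OF THE PHONONS

From now on $\Omega=1$, so $t_2=\gamma$.

### 1. Spectral criterion

Block elimination [12] shows that, for $z<z_*$, the operator $\mathcal H(K)-z$ is invertible or Fredholm exactly when $F(z)-z$ is. Their kernels have equal dimension. Also, $F(z)$ is continuous and nonincreasing in $z$, and $F(z)\le z_1$. Hence

$$
\rho(z)=\sup\operatorname{spec}F(z)-z
$$

is continuous and strictly decreasing, with $\rho(z_1)\le0$ if $z_1<z_*$. This gives the following test.

**Criterion.** *Suppose $z_0,z_1<z_*$ and $F(z_0)$ has no essential spectrum above $z_0$. Then $\mathcal H(K)$ has no essential spectrum in $(z_0,z_*)$. It has an eigenvalue there if and only if $\rho(z_0)>0$. The highest such eigenvalue is the zero of $\rho$, and it is at most $z_1$.*

### 2. Proof of Lemma 1

The Cauchy–Schwarz inequality gives

$$
|\langle\Phi,A\Psi\rangle|\le\langle\Phi,S\Phi\rangle^{1/2}\langle\Psi,\mathcal N\Psi\rangle^{1/2}. \tag{B1}
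$$

In particular, $\mathcal H$ is self-adjoint on the domain of $\mathcal N$.

Let $\Pi_1$ and $\Pi_>$ project on one phonon and on more than one. If $\Psi$ has no zero-phonon component, then $\langle\Psi,A\Psi\rangle=\langle\Psi,A\Pi_>\Psi\rangle$. Therefore

$$
2g|\langle\Psi,A\Psi\rangle|\le\tfrac32\gamma\langle S\rangle+\tfrac23\langle\mathcal N\Pi_>\rangle .
$$

Put $\xi=18\gamma+t^2/(3\gamma)=\mu-4t$. By Eq. (A1),

$$
\mathcal H_Q\ge h(3\gamma/2)+\Pi_1+\tfrac13\mathcal N\Pi_>\ge-\xi+\Pi_1+\tfrac23\Pi_> .
$$

These operators are translation invariant, so by continuity the bound holds at each $K$. Thus $z_*\ge\frac23-\xi$.

For $z<\frac23-\xi$, inversion bounds $\Pi_1(\mathcal H_Q-z)^{-1}\Pi_1$ above by $(1-z-\xi)^{-1}$. For a positive operator, the compression of the inverse dominates the inverse of the compression. Since $\Pi_1\mathcal H_Q\Pi_1\le1+4t$, we obtain

$$
\frac1w\le\Pi_1(\mathcal H_Q-z)^{-1}\Pi_1\le\frac1{w-\mu},\qquad w=1+4t-z .
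$$

On zero-phonon states $AA^\dagger=S$, and Eq. (4) follows.

### 3. Proof of Theorem 1

Since $\delta_K\le8/(2+\cos K)$, condition (9) implies $\mu<2/3$. Hence $z_*>4t$ and $\gamma<1/27$.

Let $\mathcal E_c(x)=\max_q\varepsilon(q)$ and $\mathcal E_b(x)=\sup\operatorname{spec}h(x)$. We have $-8x\le\mathcal E_c(x)<4t$. The function $\mathcal E_c(x_-(z))-z$ is strictly decreasing, so it has a unique zero $z_0\in[-8\gamma,4t)$. By Eq. (4), $F(z_0)$ has no essential spectrum above $z_0$.

At $z_0$ we have $w\ge1$ and $w-\mu\le1+8\gamma-18\gamma<1$. Thus $x_+>\gamma$ and $1-x_-/x_+\le\mu$. Furthermore,

$$
\mathcal E_c(x_-)-\mathcal E_c(x_+)\le4(2-\cos K)(x_+-x_-).
$$

For $\cos K\ge0$ this holds because $\varepsilon$ is maximal at $q=\pi$. For $\cos K<0$ the same bound holds for $\varepsilon(q)$ at every $q$. Using the monotonicity of $\delta_K$, we get

$$
\begin{aligned}
\rho(z_0)&\ge\mathcal E_b(x_+)-\mathcal E_c(x_-)\\
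&\ge x_+\big[\delta_K(2x_+/t)-4(2-\cos K)\mu\big]\\
&\ge\gamma\big[\delta_K(\lambda)-4(2-\cos K)\mu\big]>0 .
\end{aligned}
$$

The Criterion gives the bipolaron and the absence of spectrum above it. The eigenvalue is simple because $F(z)\le h(x_-)$, and $h(x_-)$ has at most one eigenvalue above $\mathcal E_c(x_-)<z$ when $z>z_0$.

Finally, $\mathcal E_b$ has Lipschitz constant at most $12$, and $dx_+/dz\le9\gamma<1/3$. The lower bound $\mathcal E_b(x_+(z))-z$ for $\rho(z)$ therefore has slope at least $-5$. Together with $E_c\le z_0$, this gives the bound on $\Delta$.

For dispersive phonons the lower bound on $\mathcal H_Q$ is unchanged, while $w$ increases by $\nu$. This proves the statement in Sec. VI.

## APPENDIX C: PROOF OF THEOREM 2

### 1. A convergent expansion

Write $t=\tau\gamma$ with $\tau=2/\lambda$ fixed, and $z=\gamma y$ with $y$ bounded. Lemma 1 gives $z_1<z_*$ for small $\gamma$.

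Expand $(\mathcal H_Q-z)^{-1}$ about $\mathcal N^{-1}$. By Eq. (B1), $\mathcal N^{-1/2}(A+A^\dagger)\mathcal N^{-1/2}$ is bounded on states with phonons, so the series converges. Odd powers of $g$ do not contribute to $F$. Hence

$$
F(\gamma y)/\gamma=\sum_{m\ge0}\gamma^mF_m,\qquad\|F_m\|\le C^{m+1},\qquad F_0=h(\gamma)/\gamma .
$$

The term $F_m$ contains at most $2m+2$ hops. Particles initially farther apart than this neither block each other nor touch the same oscillator. For such separations, $F_m(n,n')$ depends only on $n-n'$. Reflection and time reversal make $F_m$ real, symmetric and even in $K$.

It follows that $F_m=f_m(\hat q)+W_m$, where $f_m$ is a cosine polynomial and $W_m(n,n')$ vanishes unless $n,n'\le2m+2$. Taking the particles far apart shows $\sup|f_m|\le\|F_m\|$. Summing the series,

$$
F/\gamma=f(\hat q)+W,\qquad\big|W(n,n')-v\,\delta_{n1}\delta_{n'1}\big|\le C\gamma e^{-n-n'}, \tag{C1}
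$$

with $v=8\cos^2(K/2)$. Each hop contributes a factor $e^{\pm iK/2}$, so the bounds also hold for complex $K$ near the real axis. Both $f$ and $W$ are thus analytic in $K$, $y$ and $\gamma$, and $f$ is analytic in $\cos q$.

Since $W$ is compact and $\partial_yf=O(\gamma)$, we have $E_c=\gamma y_c$, where $y_c$ is the unique solution of $\max_qf=y$. We apply the Criterion with $z_0=\gamma y_c$.

### 2. Interior momenta

For $\lambda>\lambda_C(K)$, part (a) follows from analytic perturbation of the simple isolated eigenvalue of $F_0$ and the implicit function theorem.

For $\lambda<\lambda_C(K)$, put $G_0=f_0(\pi)-f_0(\hat q)$. Appendix A gives $V_c>4x$, and hence $v|1\rangle\langle1|\le\theta G_0$ for some $\theta<1$. At $V_c$, the right side of Eq. (A3) is $u|e^{iq}+1|^2|e^{iq}+p|^2$, so $G_0\ge\kappa(1+\cos\hat q)$ for some $\kappa>0$.

As a function of $\cos q$, the difference $f-f_0$ has derivative $O(\gamma)$. Therefore $y_c-f(\hat q)\ge(1-C\gamma)G_0$. Moreover,

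$$
|\chi_n|^2\le n\sum_{j\ge0}|\chi_{j+1}+\chi_j|^2=2n\,\langle\chi,(1+\cos\hat q)\chi\rangle .
$$

With Eq. (C1) this gives $W\le(\theta+C\gamma)G_0$. For small $\gamma$ we conclude $F(\gamma y_c)/\gamma\le y_c$, so there is no bipolaron.

### 3. Momenta near the zone boundary

Near $K=\pi$, the function $f_0$ has a unique nondegenerate maximum close to $q=\pi/2$. The same holds for $f$ at $y=y_c$, and its maximizer $q_c$ is smooth in $(K,\gamma)$. Define

$$
\varphi_n=\sin q_cn,\qquad\mathcal B(K,\gamma)=\langle\varphi,W\varphi\rangle .
$$

A bipolaron exists if $\mathcal B>0$. Indeed, $0\le y_c-f\le C(\cos q-\cos q_c)^2$. For the trial vector $\varphi_ne^{-\eta n}$, the quadratic form of $y_c-f(\hat q)$ is therefore $O(\eta)$, while that of $W$ tends to $\mathcal B$ as $\eta\to0$.

Replacing $K$ by $2\pi-K$ conjugates $F$ by $(-1)^n$, so $\mathcal B$ is even in $K-\pi$. Also $\mathcal B(K,0)=8\cos^2(K/2)\sin^2q_c$. Smoothness then gives, for some $\kappa>0$,

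$$
\mathcal B(K,\gamma)\ge\mathcal B(\pi,\gamma)+(\kappa-C\gamma)(K-\pi)^2 .
$$

At $K=\pi$ we have $\varphi_n=\sin(\pi n/2)$. Appendix D shows that, uniformly for bounded $y$,

$$
\langle\varphi,W\varphi\rangle=15\gamma^2+O(\gamma^3),\qquad W\varphi=-\gamma\,(|1\rangle+|3\rangle)+O(\gamma^2). \tag{C2}
$$

This proves the existence claim in (b). For $\lambda>3/2$, the function $\delta_K$ has a positive minimum on the remaining compact set of momenta. Theorem 1 then gives (c).

### 4. The gap at $K=\pi$

We use the splitting of the resolvent from Ref. [13]. At $K=\pi$, $W=O(\gamma)$ and $f$ is even in $\cos q$. For an eigenvalue $y>y_c$,

$$
y-f(q)=\epsilon+8\cos^2q\,[1+O(\gamma)],\qquad\epsilon=(y-y_c)[1+O(\gamma)]=O(\gamma).
$$

Write $(y-f(\hat q))^{-1}=\mathcal G\,|\varphi\rangle\langle\varphi|+R$, where

$$
\mathcal G=\frac2\pi\int_0^\pi\frac{\sin^2q\,dq}{y-f}=\frac{1+o(1)}{\sqrt{2\epsilon}},
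$$

$$
R(n,n')=\frac2\pi\int_0^\pi\frac{\sin qn\,\sin qn'-\varphi_n\varphi_{n'}\sin^2q}{y-f}\,dq .
$$

The last integral vanishes when $n-n'$ is odd. Otherwise its numerator is $O(\cos^2q)$, with a constant polynomial in $n,n'$. Thus $R$ is polynomially bounded uniformly in $\epsilon$, and $1-RW$ is invertible on sequences growing no faster than $e^{n/2}$.

The eigenvalue equation becomes

$$
\mathcal G^{-1}=\langle\varphi,W(1-RW)^{-1}\varphi\rangle=\langle\varphi,W\varphi\rangle+\langle W\varphi,RW\varphi\rangle+O(\gamma^3).
$$

By Eq. (C2) and dominated convergence, the second term divided by $\gamma^2$ tends to

$$
\frac2\pi\int_0^\pi\frac{(\sin q+\sin3q)^2}{8\cos^2q}\,dq=\frac12 .
$$

Hence $\sqrt{2\epsilon}=\frac{31}2\gamma^2[1+o(1)]$. Since $\Delta=\gamma(y-y_c)$, Eq. (11) follows.

## APPENDIX D: PHONON EXCHANGE AT THE ZONE BOUNDARY

Here $K=\pi$, so $T$ vanishes on the zero-phonon states. We use the fermionic representation.

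### 1. One-phonon exchange and proof of Theorem 3

Fix $0<t<1/4$. On states with phonons, $\mathcal N+T\ge(1-4t)\mathcal N$. For small $g$, Eq. (B1) gives $z_*>0$ and

$$
F(\gamma y)/\gamma=\mathcal M+O(g),\qquad\mathcal M=-A(1+T)^{-1}A^\dagger ,
$$

in norm, for bounded $y$.

Label the pair by the momenta $(k,\pi-k)$ with $|k|<\pi/2$. Write $s=\sin k$, $c=\cos k$, and likewise for $k'$. The one-body matrix element of $J_j$ is $2i(s-s')e^{i(k-k')j}$. The phonon is reabsorbed either by its emitter or by the other particle. After antisymmetrization,

$$
(\mathcal M\chi)(k)=-\Lambda(k)\chi(k)+\int_{-\pi/2}^{\pi/2}\frac{dk'}{2\pi}\,\mathcal W(k,k')\chi(k'),
$$

$$
\mathcal W(k,k')=8(s-s')^2\left[\frac1{1-4t^2(c-c')^2}-\frac1{1-4t^2(c+c')^2}\right], \tag{D1}
$$

$$
\Lambda(k)=\frac4t\int_{-\pi}^{\pi}\frac{dk'}{2\pi}\,\frac{(s^2+s'^2)\,\omega}{\omega^2-c^2},\qquad\omega=\frac1{2t}-c' .
$$

Subtracting the value at $k=0$ gives

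$$
\Lambda(k)-\Lambda(0)=\frac{4s^2}{t}\int_{-\pi}^{\pi}\frac{dk'}{2\pi}\,\frac{\omega\,(\omega^2-1-s'^2)}{(\omega^2-c^2)(\omega^2-1)} .
$$

Since $\omega>2-c'$, we have $\omega^2-1-s'^2>2(1-c')^2\ge0$. Therefore $0\le\Lambda(k)-\Lambda(0)\le Ck^2$. The kernel is continuous, so the continuum of $\mathcal M$ ends at $-\Lambda(0)$.

Now $\mathcal W(0,0)=0$, but $\chi_*(k)=\mathcal W(k,0)$ is not identically zero. Take the trial function $(2\eta)^{-1}\mathbf 1_{|k|<\eta}+a\chi_*$. As $\eta\to0$, the quadratic form of $\mathcal M+\Lambda(0)$ tends to

$$
\frac a\pi\int\chi_*^2\,dk+O(a^2),
$$

which is positive for small $a>0$. The highest eigenvalue of $\mathcal M$ thus lies a distance $d>0$ above its continuum.

A perturbation of norm $O(g)$ moves both this eigenvalue and the continuum edge by $O(g)$. The Criterion gives $\Delta(\pi)=\gamma[d+O(g)]$, proving Theorem 3.

### 2. Reduction of Eq. (C2)

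Return to $t,z=O(\gamma)$. The term of $F$ linear in $\gamma$ has the kernel (D1), with the phonon frequency replaced by $1-z$. This kernel is $O(t^2)$ and vanishes at $k=k'=0$, which corresponds to $\varphi$. It affects neither formula in Eq. (C2).

The transformation $c_j\to(-1)^jc_j$, $b_j\to-b_j$ reverses $t$ and conjugates $F$ by $(-1)^n$. At $K=\pi$ this conjugation leaves $F$ unchanged, by Appendix C.3. So $F$ is even in $t$, and its remaining terms are

$$
-\frac{\gamma^2Y}{(1-z)^2(2-z)}-\gamma^3\Big(\frac{Y'}4+\frac Z{12}\Big)+O(\gamma^4), \tag{D2}
$$

$$
Y=A^2A^{\dagger2},\qquad Y'=A^2A^\dagger AA^{\dagger2},\qquad Z=A^3A^{\dagger3}.
$$

The denominators $4$ and $12$ come from the intermediate phonon numbers $1,2,1,2,1$ and $1,2,3,2,1$.

These operators have finite range, so we may evaluate them on a large periodic ring of $2\ell$ sites. Let $e_i$ be the site vectors and $d_i=e_{i+1}-e_{i-1}$. Let $\mathsf E$ and $\mathsf O$ be the sums of $e_i$ over even and odd sites. The state $\psi=\mathsf E\wedge\mathsf O$ has relative wave function $\varphi$, up to a constant. If $X=f_X(\hat q)+W_X$ is one of the operators above, then

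$$
\langle\psi,X\psi\rangle=\ell^2f_X(\pi/2)+2\ell\,\langle\varphi,W_X\varphi\rangle. \tag{D3}
$$

We therefore need the terms linear in $\ell$.

On one particle, $J_i=|e_i\rangle\langle d_i|+|d_i\rangle\langle e_i|$. Define

- $a_{ij}=\langle d_i,d_j\rangle$, which is $2$ for $i=j$, $-1$ for $|i-j|=2$, and zero otherwise;
- $r_{ij}=\langle e_i,d_j\rangle$, which is $i-j$ for $|i-j|=1$, and zero otherwise.

Then $J_id_j=a_{ij}e_i+r_{ij}d_i$. Also, $J_i\mathsf E$ is $d_i$ for even $i$ and zero for odd $i$, and the reverse holds for $\mathsf O$.

### 3. The terms $Y$ and $Y'$

Set $\chi_j=\sum_iJ_i\{J_i,J_j\}\psi$. Then $Y\psi=\sum_jJ_j\chi_j$ and $\langle\psi,Y'\psi\rangle=\sum_j\|\chi_j\|^2$. For odd $j$,

$$
\{J_i,J_j\}\psi=\begin{cases}a_{ij}\,\mathsf E\wedge(e_i+e_j),&i\text{ odd},\\ 2d_i\wedge d_j+r_{ij}(\mathsf E\wedge d_i-d_j\wedge\mathsf O),&i\text{ even}.\end{cases}
$$

Applying $J_i$ gives $a_{ij}(1+\delta_{ij})\,\mathsf E\wedge d_i$ in the first case. In the second it gives $4e_i\wedge d_j+2r_{ij}\mathsf E\wedge e_i-r_{ij}^2\,d_i\wedge\mathsf O$. Summing over $i$,

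$$
\chi_j=\mathsf E\wedge(10d_j-d_{j+2}-d_{j-2})-(d_{j-1}+d_{j+1})\wedge\mathsf O,
$$

$$
J_j\chi_j=22\,\mathsf E\wedge e_j-(d_{j-1}+d_{j+1})\wedge d_j .
$$

Even $j$ follows by translation. Every $d_i$ is orthogonal to $\mathsf E$ and $\mathsf O$, so $\sum_j\|\chi_j\|^2$ is exactly proportional to $\ell^2$. Thus $Y'$ does not contribute.

Next,

$$
Y\psi=44\psi-2\sum_{i\text{ even}}\ \sum_{j=i\pm1}d_i\wedge d_j .
$$

Expanding the wedges, the double sum equals $-\psi$ at separation $1$, equals $+\psi$ at separation $3$, and vanishes elsewhere. Since $\varphi_1=1$ and $\varphi_3=-1$,

$$
W_Y\varphi=2(|1\rangle+|3\rangle),\qquad\langle\varphi,W_Y\varphi\rangle=0 .
$$

With Eq. (D2), this proves the second formula in Eq. (C2).

### 4. The term $Z$

We have $\langle\psi,Z\psi\rangle=\frac16\sum_{ijl}\|\Psi_{ijl}\|^2$, where $\Psi_{ijl}$ sums the six orderings of $J_iJ_jJ_l\psi$.

Let $\Gamma_{ij}$ and $\Gamma_{ijl}$ be the one-body sums over all orderings of two and three $J$'s. Each $J$ switches the sublattice, so $\Psi_{ijl}$ has an even–even and an odd–odd component. By translation they contribute equally. The even–even component is

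$$
\Xi_{ijl}=\mathsf E\wedge\Gamma_{ijl}\mathsf O+3\,(\Gamma_{ij}\mathsf E\wedge J_l\mathsf O+\text{cyclic}).
$$

Here $\Gamma_{ij}\mathsf E$ is $a_{ij}(e_i+e_j)$ if both indices are even, $r_{ji}d_j$ if $i$ is even and $j$ is odd, and zero if both are odd.

Put $m_{ij;l}=\langle\Gamma_{ij}\mathsf E,J_l\mathsf O\rangle$, so that $\langle\mathsf E,\Gamma_{ijl}\mathsf O\rangle=m_{ij;l}+\text{cyclic}$. We need five sums over $i,j,l$, each divided by $\ell$:

$$
\begin{aligned}
I_1&=\textstyle\sum m_{ij;l}^2=32+4+24=60,\\
I_2&=\textstyle\sum m_{ij;l}\,m_{il;j}=6,\\
I_3&=\textstyle\sum\langle\Gamma_{ij}\mathsf E,\Gamma_{il}\mathsf E\rangle\langle J_j\mathsf O,J_l\mathsf O\rangle=6,\\
I_4&=\textstyle\sum\langle\mathsf E,\Gamma_{ij}\mathsf E\rangle\langle\Gamma_{ijl}\mathsf O,J_l\mathsf O\rangle=24,\\
I_5&=\textstyle\sum m_{ij;j}\,m_{il;l}=0 .
\end{aligned}
$$

They are obtained as follows.

- The three parts of $I_1$ come from $i=j$ even, from even $i,j$ two sites apart, and from adjacent $i,j$.
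- In $I_2$ and $I_3$, $i$ is even and $j,l$ are odd. Both reduce to $\sum_{jl}r_{ji}r_{li}a_{jl}^2=4+4-1-1$.
- In $I_4$, $i,j$ are even and $l$ is odd. The two factors are $2a_{ij}$ and $2r_{il}r_{jl}a_{ij}$.
- $I_5$ vanishes because $m_{ij;j}=2r_{ji}$ for even $i$, whose sum over $j$ is zero.

Expand $\sum\|\Xi_{ijl}\|^2$ using the determinant formula for inner products of wedges. The terms $\|\mathsf E\|^2\|\Gamma_{ijl}\mathsf O\|^2$ and $\|\Gamma_{ij}\mathsf E\|^2\|J_l\mathsf O\|^2$ sum to multiples of $\ell^2$. The others give $\ell$ times

$$
-(3I_1+6I_2)+18I_4+54I_3-27I_1-54I_5=-1080 .
$$

The linear term of $\langle\psi,Z\psi\rangle$ is thus $\frac26(-1080)\ell=-360\ell$. By Eq. (D3), $\langle\varphi,W_Z\varphi\rangle=-180$. Equation (D2) then gives $\langle\varphi,W\varphi\rangle=15\gamma^2+O(\gamma^3)$, which completes the proof of Eq. (C2).
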